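# A short proof of the Tatakis–Thoma theorem on complete intersection toric ideals of graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tatakis and Thoma proved that a connected graph whose toric ideal is a complete intersection has at most two non-bipartite blocks, and that all minimal generators but at most one come from even cycles. They deduced a characterization of these graphs and determined which of them have a normal edge ring. We give a short, elementary proof of all these results. It rests on one observation: the minimal generators form a basis of the lattice of relations, and a generator can occur in the expansion of a relation only if its multidegree is at most that of the relation.

## 1. Statements and background

Graphs are finite and simple, and $K$ is any field. For a graph $G=(V,E)$, let $A\colon\mathbb Z^E\to\mathbb Z^V$ send each edge $xy$ to $x+y$, and put $L(G)=\ker A$. For a subgraph $H$ we regard $L(H)$ as a sublattice of $L(G)$. Write $u^+,u^-$ for the positive and negative parts of a vector $u$. The *toric ideal* of $G$ is
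$$I_G=(f_u : u\in L(G))\subseteq K[t_e:e\in E],\qquad f_u=t^{u^+}-t^{u^-}.$$
It is a homogeneous prime ideal of height $\operatorname{rank}L(G)$ [St, Ch. 4], and its quotient ring is the *edge ring* $K[G]$. We call $G$ a *complete intersection* if $I_G$ can be generated by $\operatorname{rank}L(G)$ elements.

Every minimal binomial generating set of $I_G$ has the form $\{f_b:b\in M\}$ with $M\subseteq L(G)$. Such an $M$ is a *minimal Markov basis*. The signs of its elements are immaterial. Since $I_G$ is homogeneous, all minimal Markov bases have the same size, the least number of generators of $I_G$.

A *barbell* consists of two odd cycles that either share exactly one vertex, or are disjoint and joined by a path meeting them only in its ends. The common vertex or the path is the *handle*.

If $H$ is an even cycle or a barbell, a vector of $L(H)$ is determined by its entry on one edge of a cycle. One finds $L(H)=\mathbb Zu$, where $u$ has entries $\pm1$ on the cycles and $\pm2$ on the handle. We identify $H$ with $\pm u$. These vectors are *circuits*: they have minimal support and coprime entries.

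Two blocks are *contiguous* if they are joined by a path, possibly a single vertex, no two of whose edges lie in the same block.

**Theorem A** (Tatakis–Thoma). *Let $G$ be a connected graph and $M$ any minimal Markov basis of $G$.*

1. *If $G$ is a complete intersection, then it has at most two non-bipartite blocks, and every element of $M$ is a circuit. More precisely:*
   - *If at most one block is non-bipartite, every element of $M$ is an even cycle.*
   - *If two blocks are non-bipartite, they are contiguous, and exactly one element of $M$ is not an even cycle. This element is an induced barbell with one cycle in each of the two blocks, and it does not depend on $M$.*
2. *$G$ is a complete intersection if and only if every block of $G$ is a complete intersection and at most one element of $M$ is not an even cycle.*

A graph satisfies the *odd cycle condition* if any two induced odd cycles are at distance at most one.

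**Theorem B** (Tatakis–Thoma). *Let $G$ be a connected complete intersection.*

1. *Every block of $G$ satisfies the odd cycle condition. If at most one block is non-bipartite, then $K[G]$ is normal.*

*Suppose now that $G$ has two non-bipartite blocks $B_1,B_2$. Let $y_i$ be the vertex of $B_i$ nearest to the other block, and let $\tau_i$ be the number of induced odd cycles of $B_i$.*

2. *Exactly one induced odd cycle of $B_i$ contains $y_i$. The block $B_i$ has at most one other induced odd cycle, and such a cycle is at distance one from $y_i$.*
3. *$K[G]$ is normal if and only if $\operatorname{dist}(y_1,y_2)+\tau_1+\tau_2\le3$.*

In the numbering of the October 2011 arXiv version of [TT], Theorem A comprises Theorems 4.2, 5.1, 5.3, 5.4 and 5.5 and Proposition 5.2. Theorem B comprises Theorems 6.3, 6.4 and 6.7. The inequality in B(3) is the condition called "strongly contiguous" there.

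### Previous work

The bipartite complete intersections were characterized by Katzman [Ka] and by Gitler, Reyes and Villarreal [GRV].

The proof of Theorems A and B in [TT] relies on three earlier results:

- the classification of primitive and minimal binomials of $I_G$ by Reyes, Tatakis and Thoma [RTT];
- Villarreal's classification of circuits [Vi];
- the Fischer–Shapiro theorem on mixed dominating matrices [FS].

It constructs pairs of minimal binomials with a forbidden sign pattern. Proving that these binomials are minimal requires case analyses of chords, the longest of which is for 2-connected graphs.

Bermejo, García-Marco and Reyes [BGR] gave a polynomial-time recognition algorithm and further structure theorems, partly using [TT]. Later papers such as [HKP] and [CKM] quote the results of [TT]. I know of no other proof of Theorem A.

### What is new

The statements are those of [TT], and the contribution of this paper is the proof. It uses none of the three results above. We expand suitable vectors in the basis $M$ and compare degrees. Expanding even cycles settles the case of at most one non-bipartite block. Expanding barbells gives, from a single inequality, the bound on the number of non-bipartite blocks and their contiguity.

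The lemmas of Sections 2 and 3 are elementary and are not claimed as new, but we prove them. Besides the generalities above, Theorem A uses only basic facts about blocks, Menger's theorem and ear decompositions [Di, Ch. 3]. The normality statements in Theorem B also use, as [TT] does, the following criterion [OH, SVV]: *for connected $G$, the ring $K[G]$ is normal if and only if $G$ satisfies the odd cycle condition.*

## 2. The degree inequality

The *degree* of $u\in L(G)$ is $d(u)=Au^+=Au^-\in\mathbb N^V$. Thus
$$d(u)_x=\tfrac12\sum_{e\ni x}|u_e|.$$
Degrees are compared coordinatewise. An even cycle has degree 1 at each of its vertices. A barbell has degree 2 at the vertices of its handle and degree 1 at its other vertices.

For $M\subseteq L(G)$, an *$M$-chain* is a finite sequence in $\mathbb N^E$ whose consecutive differences lie in $\pm M$. We recall the basic fact on Markov bases ([DS]; [St, Ch. 5]). For $u\in L(G)$,
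$$f_u\in(f_b:b\in M)\iff\text{some $M$-chain joins $u^-$ to $u^+$.}\tag{1}$$
Indeed, a chain expresses $f_u$ as a telescoping sum. Conversely, let $S$ be the set of points reachable from $u^-$ by $M$-chains. The linear form that adds the coefficients of the monomials $t^p$, $p\in S$, vanishes on every $t^af_b$ with $b\in M$. So it vanishes on $f_u$, and $u^+\in S$.

**Lemma 1.** *Let $M$ be a minimal Markov basis of a graph $G$.*

(a) *Every $u\in L(G)$ is an integer combination of elements $b\in M$ with $d(b)\le d(u)$.*

(b) *If $H$ is an induced subgraph, then $M\cap L(H)$ is a minimal Markov basis of $H$.*

(c) *$G$ is a complete intersection if and only if $M$ is linearly independent. In that case every induced subgraph is a complete intersection.*

*Proof.* Take an $M$-chain from $u^-$ to $u^+$. Each of its points $p$ satisfies $Ap=d(u)$. If $p$ and $p-b$ both lie on the chain, then $b^+\le p$, so $d(b)\le d(u)$. This proves (a).

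If $H$ is induced and $u\in L(H)$, then $d(b)\le d(u)$ forces $b\in L(H)$. By (1), the binomials of $M\cap L(H)$ therefore generate $I_H$. A binomial redundant among these would be redundant for $I_G$. This proves (b).

By (a), $M$ spans $L(G)$. So $|M|=\operatorname{rank}L(G)$ exactly when $M$ is independent. Together with (b), this proves (c). ∎

Part (b) is also in [BGR, §2], and the last assertion of (c) is [TT, Theorem 3.1].

If $G$ is a complete intersection, then $M$ is a basis of $L(G)$. Say that $b\in M$ *occurs in* $u\in L(G)$ if its coefficient in the expansion of $u$ is nonzero. Since the expansion is unique, Lemma 1(a) gives our main tool:
$$\boxed{\ \text{if $b$ occurs in $u$, then } d(b)\le d(u).\ }\tag{2}$$

## 3. Elementary facts about graphs

A *lollipop rooted at $v$* is the union of an odd cycle $C$ and a path from $v$ that meets $C$ exactly in its last vertex. The path is the *stem*, and it may consist of $v$ alone.

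Walk from $v$ along the stem, round $C$, and back to $v$, adding the edges with alternating signs $+,-,\dots,+$. The result is the *vector* $w$ of the lollipop. It satisfies $Aw=2v$. If two lollipops with vectors $w_1,w_2$ share only their common root, their union is the barbell $w_1-w_2$.

A *split at $v$* is a decomposition $G=G_1\cup G_2$ into two connected subgraphs, each with at least one edge, that have only the vertex $v$ in common. Both sides are induced, and every block lies in one side. In a connected graph, any two distinct blocks lie on opposite sides of some split.

**Lemma 2.** *Let $G=G_1\cup G_2$ be a split at $v$. If one side is bipartite, then $L(G)=L(G_1)+L(G_2)$. If each $G_i$ contains a lollipop rooted at $v$, with vector $w_i$, then*
$$L(G)=L(G_1)+L(G_2)+\mathbb Z(w_1-w_2).$$

*Proof.* Write $u\in L(G)$ as $u_1+u_2$ with $u_i$ supported on $G_i$. The vector $Au_1=-Au_2$ vanishes outside $v$ and has even coordinate sum. So it equals $2kv$ for some integer $k$.

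If $G_i$ is bipartite, then $Au_i$ has equal sums on the two colour classes, so $k=0$. In the second case, $u_1-kw_1\in L(G_1)$ and $u_2+kw_2\in L(G_2)$. ∎

**Lemma 3.** *Let $G$ be connected.*

(a) *If $G$ is 2-connected and non-bipartite, any two distinct vertices are joined by paths of both parities. In particular, every vertex lies on an odd cycle.*

(b) *If $G$ has at most one non-bipartite block, the even cycles span $L(G)$.*

(c) *If $G$ is non-bipartite, every vertex $v$ is the root of an induced lollipop.*

For (b), compare [BCY, §4.2].

*Proof.* (a) By Menger's theorem, the two vertices are joined to a fixed odd cycle by two disjoint paths, possibly trivial. Connect their ends by either arc of the cycle. The two arcs have different parities. For the last assertion, take an edge at the given vertex and join its ends by an even path.

(b) Induct on $|E|$. If $G$ has a cut vertex, split there. One side is bipartite, so Lemma 2 and induction apply. If $G$ is a vertex, an edge or a cycle, the claim is clear.

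Otherwise $G$ is 2-connected, and it can be built from any of its cycles by adding ears. Start from an odd cycle if there is one. Write $G=H\cup R$, where $R$ is the last ear. Then $H$ is 2-connected, and $H$ is bipartite only if $G$ is. Hence $R$ lies on an even cycle $c$: this follows from (a) if $H$ is non-bipartite, and is automatic if $G$ is bipartite.

The inner vertices of $R$ have only two neighbours, so any $u\in L(G)$ has entries $k,-k,k,\dots$ along $R$. Subtracting a multiple of $c$ leaves a vector of $L(H)$, and induction applies.

(c) Sort the vertices into levels by their distance from $v$. Since $G$ is not bipartite, some edge $x_kz_k$ lies within a level $k$. Choose $k$ minimal. For $i=k-1,\dots,0$, choose in level $i$ a neighbour $x_i$ of $x_{i+1}$ and a neighbour $z_i$ of $z_{i+1}$, taking $x_i=z_i$ whenever possible.

Once the two paths meet they stay together, so with the edge $x_kz_k$ they form a lollipop rooted at $v$. An extra edge within a level would contradict the choice of $k$. An extra edge $x_iz_{i+1}$ or $z_ix_{i+1}$ would mean that we chose $x_i\ne z_i$ although a common neighbour was available. So the lollipop is induced. ∎

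## 4. Proof of Theorem A

In Steps 1 and 2, $G$ is a complete intersection.

### Step 1. At most one non-bipartite block

Let $b\in M$. By Lemma 3(b), $b$ is a combination of even cycles, so it occurs in one of them. By (2), every entry of $d(b)$ is at most 1. Thus $b^+$ and $b^-$ are edge-disjoint matchings covering the same vertices, and $b$ is a sum of vertex-disjoint even cycles. It occurs in one of these, say $c$. Then $d(b)\le d(c)$ forces $b=c$.

### Step 2. At least two non-bipartite blocks

Take a split $G=G_1\cup G_2$ at a vertex $v$ with both sides non-bipartite. By Lemma 3(c), choose in $G_i$ an induced lollipop $W_i$ rooted at $v$, with stem $P_i$, cycle $C_i$ and vector $w_i$.

The barbell $W_1\cup W_2$ is induced, and its lattice is generated by $\beta=w_1-w_2$. By Lemma 1(b), every minimal Markov basis of $G$ contains $\beta$ or $-\beta$. We may assume $\beta\in M$.

Now let $W$ be *any* lollipop in $G_1$ rooted at $v$, with stem $P$ and vector $w$. Then
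$$w-w_2=\beta+(w-w_1),\qquad w-w_1\in L(G_1).$$
Since $\beta$ has vertices outside $G_1$, it does not occur in $w-w_1$, by (2). So it occurs in the barbell $w-w_2$, and (2) gives $d(\beta)\le d(w-w_2)$. On the vertices of $G_1$ this says
$$V(W_1)\subseteq V(W)\qquad\text{and}\qquad V(P_1)\subseteq V(P).\tag{3}$$
The same holds on the side $G_2$. We draw three conclusions.

*There are exactly two non-bipartite blocks.* Let $B$ be a non-bipartite block of $G_1$. As $B$ is a block, all paths from $v$ to $B$ first meet it in the same vertex $y$. By Lemma 3(a), $B$ has an odd cycle $C$ through $y$. So (3) applies to $W=P\cup C$ for every $v$–$y$ path $P$ in $G_1$.

Take $P$ shortest. Then $P\cup B$ is an induced subgraph, and all its cycles lie in $B$. By (3) it contains $C_1$, so $C_1\subseteq B$. Hence the block $B_1$ containing $C_1$ is the only non-bipartite block of $G_1$. Likewise, the block $B_2$ containing $C_2$ is the only non-bipartite block of $G_2$.

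*They are contiguous.* Keep $y$ as above, with $B=B_1$. By (3), the last vertex of $P_1$ lies in $V(P)\cap V(B_1)=\{y\}$. So $P_1$ is a $v$–$y$ path, and by (3) every $v$–$y$ path in $G_1$ contains all its vertices.

Write $P_1=x_0x_1\dots x_\ell$. Suppose that edges $x_ix_{i+1}$ and $x_jx_{j+1}$, with $i<j$, lie in one block. That block contains a path from $x_i$ to $x_{j+1}$ avoiding $x_{i+1}$. This yields a $v$–$y$ path in $G_1$ avoiding $x_{i+1}$, a contradiction.

The same holds for $P_2$. So $P_1\cup P_2$ joins $B_1$ to $B_2$ and has no two edges in one block.

*All elements of $M$ other than $\beta$ are even cycles.* By Lemma 1, each $G_i$ is a complete intersection with minimal Markov basis $M\cap L(G_i)$. By Step 1, these two sets consist of even cycles. By Lemma 2, together with $\beta$ they span $L(G)$. As $M$ is a basis, it has no other elements.

This proves part 1.

### Step 3. The characterization

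The conditions in part 2 are necessary by part 1 and Lemma 1(c).

Conversely, assume they hold. Let $M_0$ be the union of the sets $M\cap L(B)$ over all blocks $B$. Each of these sets is linearly independent by Lemma 1. Since blocks are edge-disjoint, $M_0$ is independent too. Every even cycle lies in a block, so $M\setminus M_0$ has at most one element.

Suppose there is such an element $b$, and that it is a rational combination of $M_0$. Then the restriction of $b$ to each block $B$ lies in $L(B)$. By Lemma 1(b) and (1), we can pass from $b^-$ to $b^+$ by an $M_0$-chain, changing one block at a time. So $f_b$ is redundant, contradicting the minimality of $M$.

Hence $M$ is independent, and $G$ is a complete intersection by Lemma 1(c). ∎

## 5. Proof of Theorem B

Fix a minimal Markov basis $M$ of $G$.

**Part 1.** Blocks are complete intersections by Lemma 1(c). In view of the normality criterion, it suffices to prove the odd cycle condition when $G$ has at most one non-bipartite block.

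Suppose two odd cycles are at distance at least two. Join them by a shortest path, and let $H$ be the subgraph induced on the two cycles and the path. At any inner vertex of the path, $H$ splits into two non-bipartite sides. Theorem A, applied to $H$, shows that $M\cap L(H)$ contains a barbell. But $M$ consists of even cycles, a contradiction.

**Part 2.** By symmetry take $i=1$, and use the notation of Step 2. There $y=y_1$, and $C_1$ is an induced odd cycle of $B_1$ through $y$. Let $r,s$ be the neighbours of $y$ on $C_1$.

Let $D\ne C_1$ be an induced odd cycle of $B_1$. Let $R$ be any path in $B_1$ from $y$ that meets $D$ exactly in its last vertex. Applying (3) to the lollipop $P_1\cup R\cup D$ gives
$$V(C_1)\subseteq V(R)\cup V(D).$$
If $y$ were on $D$, the trivial path $R$ would give $C_1=D$, because $D$ is induced. So $y\notin V(D)$.

By Menger's theorem there are two such paths $R$ that share only $y$. Hence $D$ contains all vertices of the path $C_1-y$ and, being induced, all its edges. In particular, $D$ is at distance one from $y$.

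It remains to show that $D$ is unique. The graph $C_1\cup D$ consists of three internally disjoint $r$–$s$ paths. Its three cycles are $C_1$, $D$ and an even cycle $c$ through $y$. By Lemma 3(b), $L(C_1\cup D)=\mathbb Zc$. Choose the sign so that $c_{yr}=1$ and $c_{ys}=-1$.

Let $D'\neq C_1$ also be an induced odd cycle of $B_1$, and define $c'$ in the same way. Then $d(c-c')_y=0$. By (2), every $b\in M$ with $d(b)_y>0$ has the same coefficient in $c$ as in $c'$. Let $u$ be the part of the expansion of $c$ formed by these $b$. It has two properties:

- $u$ agrees with $c$ on all edges at $y$;
- by (2), every vertex of the support of $u$ lies on both $c$ and $c'$.

Since $D$ is induced, these properties show that $u\in L(C_1\cup D)=\mathbb Zc$. As $u_{yr}=1$, we get $u=c$. So every vertex of $c$ lies on $c'$. Therefore $V(D)\subseteq V(D')$, and $D=D'$.

**Part 3.** By part 1, the odd cycle condition can fail only for an induced odd cycle in $B_1$ and one in $B_2$. Every path between two such cycles passes through $y_1$ and $y_2$. By part 2, the largest distance between two such cycles is therefore
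$$(\tau_1-1)+\operatorname{dist}(y_1,y_2)+(\tau_2-1).$$
By the normality criterion, $K[G]$ is normal exactly when this number is at most one. ∎
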